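\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\let\eps\varepsilon

\title{Completion and deficiency problems for hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How many points must be added to a partial Steiner system before it can be completed? Nenadov, Sudakov and Wagner found the order of magnitude for sparse systems of strength $2$. We find it for every strength $r$ and block size $k$. A system with $m$ blocks needs $O(\sqrt m)$ new points. A system of order $n$ in which every $(r-2)$-set lies in at most $\delta n^2$ blocks needs $O(\delta^{1/h}n)$ new points, where $h=\max\{2,\min\{r-1,k-r\}\}$. Both bounds are optimal, and the second answers a question of the same authors on quadruple systems.

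We also solve their deficiency problem for tight Hamilton cycles in $3$-uniform hypergraphs, exactly, for all large orders and every value of the deficiency. In higher uniformities we obtain an exact reduction to a bounded case when the deficiency is large, and the order of the second term otherwise.
\end{abstract}

\maketitle

\section{Completion problems}

Fix integers $k>r\ge2$. A \emph{partial $(n,k,r)$-system} is a family $\F$ of $k$-subsets, called \emph{blocks}, of an $n$-set, such that no $r$-set lies in two blocks. We call $n$ its \emph{order} and $r$ its \emph{strength}. It is a \emph{Steiner system} if every $r$-set lies in a block. The order $v$ of a Steiner system must be \emph{admissible}, meaning that $\binom{k-i}{r-i}$ divides $\binom{v-i}{r-i}$ for $0\le i<r$. Admissible orders occur with bounded gaps. All large ones are realised, by theorems of Wilson~\cite{Wil} for $r=2$ and Keevash~\cite{K1} in general; see also~\cite{GKLO}.

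An \emph{embedding} of $\F$ is a Steiner system which contains all points and blocks of $\F$. Bryant and Horsley~\cite{BH} proved Lindner's conjecture that a partial $(n,3,2)$-system has an embedding of every admissible order $v\ge2n+1$. Horsley~\cite{Hor} showed that sparse systems have smaller embeddings. Nenadov, Sudakov and Wagner~\cite{NSW} proved that for $r=2$ a sparse system needs only $O(\sqrt{|\F|})$ new points, and that this is best possible. For higher strength, Ganter~\cite{Gan} showed that partial $(n,4,3)$-systems have finite embeddings, and the results of~\cite{K1,GKLO} give an embedding with $O(n)$ new points for all $k$ and $r$. Our first result is that the square-root bound holds in every strength.

\begin{theorem}\label{thm:size}
For all $k>r\ge2$ there exist $C,n_0$ such that a partial $(n,k,r)$-system $\F$ with $n\ge n_0$ has an embedding of every admissible order $v\ge n+C\sqrt{|\F|}$.
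\end{theorem}

\noindent
Up to the value of $C$, this is optimal whenever the permitted number of blocks is between $2n$ and $n^2$.

For $r\ge3$ a Steiner system has far more than $n^2$ blocks, so the number of blocks is a crude measure of sparseness. Write $\Delta_j(\F)$ for the largest number of blocks containing a given $j$-set. Nenadov, Sudakov and Wagner asked whether a partial $(n,4,3)$-system with $\Delta_1(\F)=o(n^2)$ can be embedded using $o(n)$ new points. The answer is yes, and the next theorem gives the correct order of magnitude for all $k$ and $r$.

\begin{theorem}\label{thm:degree}
Let $k>r\ge2$ and $h=\max\{2,\min\{r-1,k-r\}\}$. There exist $c,C,n_0>0$ such that the following holds for $n\ge n_0$ and $2/n\le\delta\le1$.
\begin{enumerate}[(i)]
\item A partial $(n,k,r)$-system $\F$ with $\Delta_{r-2}(\F)\le\delta n^2$ has an embedding of every admissible order $v\ge n+C\delta^{1/h}n$.
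\item Some such system has no embedding of order less than $n+c\delta^{1/h}n$.
\end{enumerate}
\end{theorem}

The exponent is $1/2$ exactly when $r\le3$ or $k\le r+2$. In the other cases, starting with $(k,r)=(7,4)$, a different obstruction dominates. If all $r$-sets through some $(r-1)$-set are already covered, then a further block through it has its other $k-r+1$ points among the new ones. Many such $(r-1)$-sets force these blocks to compete for the tuples of new points.

\section{The deficiency problem for hypergraphs}

For a $k$-uniform hypergraph, or \emph{$k$-graph}, $H$, the join $H*K_t$ arises by adding $t$ vertices and all $k$-sets which meet them. The \emph{deficiency problem} for a spanning property, introduced in~\cite{NSW}, asks how many edges $H$ can have if $H*K_t$ lacks the property. For graphs it is solved for Hamiltonicity~\cite{Sku,NSW} and for clique factors~\cite{FHT}. The problem for Hamilton cycles in $3$-graphs was posed in~\cite{NSW}, in both the loose and the tight version. We treat the tight one. The case $t=0$ was settled for large $n$ by Glebov, Person and Weps~\cite{GPW}.

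\subsection{Hamiltonian $3$-graphs}

A \emph{(tight) path} in a $k$-graph is a sequence of at least $k$ distinct vertices in which any $k$ consecutive vertices form an edge. A \emph{tight Hamilton cycle} is a cyclic ordering of all vertices with the same property.

\begin{theorem}\label{thm:three}
Let $n$ be sufficiently large and $1\le t<n/2$. Write $n-2t-1=3s+j$ with $0\le j\le2$, and put
\[
 e_1=\binom n3-\binom{n-s}3+
 \begin{cases}0&\text{if }j=0,\\ \lfloor (n-s-1)/2\rfloor&\text{if }j=1,\\ n-s+1&\text{if }j=2,\end{cases}
\]
\[
 e_2=\binom{n-2t+1}3+(t-1)(n-2t+1).
\]
The maximum number of edges in an $n$-vertex $3$-graph $H$ such that $H*K_t$ has no tight Hamilton cycle is $\max\{e_1,e_2\}$ if $t<n/14$, and $e_1$ otherwise.
\end{theorem}

\subsection{Linear forests in all uniformities}

A \emph{linear forest} is a family of vertex-disjoint paths. Let $\lambda(H)$ be the largest number of edges of a linear forest in $H$. For an $n$-vertex $k$-graph with $t\ge1$ and $n>(k-1)t$,
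\begin{equation}\label{eq:join}
 H*K_t\text{ has a tight Hamilton cycle}\iff\lambda(H)\ge n-(k-1)t.
\end{equation}
Indeed, the new vertices cut a Hamilton cycle into $t$ possibly empty arcs, and an arc with $p$ vertices has at least $p-k+1$ edges. Conversely, a linear forest with $n-(k-1)t$ edges and $i$ paths misses exactly $(k-1)(t-i)$ vertices. Split these into $t-i$ groups of size $k-1$, and use the new vertices to separate the paths and groups.

Let $g_k(n,m)$ be the maximum number of edges in an $n$-vertex $k$-graph with $\lambda(H)\le m$. By \eqref{eq:join}, the deficiency problem asks for $g_k(n,n-(k-1)t-1)$. Wang conjectured (see~\cite{WY,NW}) that
\begin{equation}\label{eq:wang}
 g_k(n,ks)=\max\left\{\binom nk-\binom{n-s}k,\ \binom{ks+k-1}k\right\},
\end{equation}
a statement which implies the Erd\H{o}s Matching Conjecture. Ning and Wang~\cite{NW} proved it for graphs. Wang and Yang~\cite{WY} obtained asymptotic versions in ranges where the matching conjecture was then known.

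\begin{theorem}\label{thm:forest}
Let $k\ge3$, let $n$ be sufficiently large, and let $0\le m\le n-k$. Write $m=ks+j$ with $0\le j<k$, and put
\[
 e_1=\binom nk-\binom{n-s}k+g_k(n-s,j).
\]
If $m\le\frac{2k}{2k+1}n$, then $g_k(n,m)=e_1$. Otherwise
\[
 g_k(n,m)=\max\left\{e_1,\ \binom{m+k-1}k+\Theta_k\big((n-m-k)n^{k-2}\big)\right\}.
\]
\end{theorem}

\noindent
Here $g_k(n,0)=0$, and $g_k(n,j)=O(n^{k-2})$ for $j<k$. For large $n$, therefore, \eqref{eq:wang} is true when $ks\le 2kn/(2k+1)$ and is always true up to $O(n^{k-1})$, but it fails when the clique wins and $ks<n-k$. The failure only uses the easy fact that edges can be added to the clique, for which we claim no novelty. The substance of both theorems is in the upper bounds. These start from the stability theorem of Chi, Sun and Wang~\cite{CSW}, who recently proved the Erd\H{o}s Matching Conjecture for fixed $k$ and large matchings; see also~\cite{Iar}.

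\subsection{Organization of the paper}
Theorems~\ref{thm:size} and~\ref{thm:degree} are proved in Section~\ref{sec:designs}, and Theorems~\ref{thm:three} and~\ref{thm:forest} in Section~\ref{sec:ham}. Section~\ref{sec:conc} lists what remains open. Constants in $O(\cdot)$ depend only on $k$. We write $f+x$ for $f\cup\{x\}$, where $x\notin f$.

\section{Completing Steiner systems}\label{sec:designs}

The plan for $r=2$ in~\cite{NSW} is to cover all pairs through the few points of large degree, and then to apply a decomposition theorem. We follow it with $(r-1)$-sets in place of points. These sets may be numerous and may meet every point, so the blocks through them have to be spread out. We choose them at random, using the following lemma. Much more general results on spread matchings appear in~\cite{PSSS}.

\begin{lemma}\label{lem:match}
Let $q\ge2$ and let $\ell$ be a sufficiently large multiple of $q$. Let $\Gamma$ be a $q$-graph on $\ell$ vertices in which every vertex has degree at least $(1-\frac1{4q})\binom{\ell-1}{q-1}$. Then $\Gamma$ has a perfect matching, and a uniformly random one contains any given edge with probability $O_q(\ell^{1-q})$.
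\end{lemma}

\begin{proof}
Consider a partition of the vertices into $q$-sets, and a part $T=\{x_1,\dots,x_q\}$. A \emph{switching at $T$} selects $q-1$ other parts and orders each of them. It replaces these parts and $T$ by $q$ new sets, the $i$th of which consists of $x_i$ and the $i$th vertex of each selected part. There are $\Omega_q(\ell^{q-1})$ switchings.

In a random switching, the companions of $x_i$ are uniformly distributed over all but an $O_q(1/\ell)$ fraction of the $(q-1)$-sets avoiding $x_i$. So each new set is a non-edge with probability at most $1/(2q)$, and at least half of the switchings create only edges. Applied at a non-edge, such a switching reduces the number of non-edges in the partition. Hence a perfect matching exists.

Each perfect matching containing $T$ has $\Omega_q(\ell^{q-1})$ switchings at $T$ which give perfect matchings. A given perfect matching arises in $O_q(1)$ ways, since its new parts are those meeting $T$. The probability bound follows.
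\end{proof}

An $r$-graph is \emph{$K_k^r$-divisible} if, for $0\le i<r$, the degree of every $i$-set is a multiple of $\binom{k-i}{r-i}$. We need a decomposition theorem which allows some $(r-1)$-sets to have degree zero. The following is the case of cliques and a single part in Keevash~\cite[Theorem 7.6]{K2}, stated for unlabelled complexes.

\begin{theorem}\label{thm:keevash}
For $k>r\ge2$ there are $p$ and $\omega_0>0$ such that for each $0<\omega<\omega_0$ there is $c>0$ for which the following holds when $v$ is large. Let $\Phi$ be a simplicial complex on $v$ vertices, with faces of size at most $k$, whose faces of size $r$ form a $K_k^r$-divisible $r$-graph $G$. Suppose that
\begin{enumerate}[(i)]
\item the faces of size $k$ have weights in $[\omega v^{r-k},\omega^{-1}v^{r-k}]$ such that the total weight through each edge of $G$ lies in $[1-c,1+c]$, and
\item for every $k$-partite complex $J$ with parts of size at most $p$ and every $U\subseteq V(J)$, each embedding of $J[U]$ in $\Phi$ extends to at least $\omega v^{|V(J)\setminus U|}$ embeddings of $J$.
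\end{enumerate}
Then $G$ has a $K_k^r$-decomposition.
\end{theorem}

\begin{corollary}\label{cor:holes}
For $k>r\ge2$ there is $\gamma>0$ such that the following holds for large $v$. Let $G$ be a $K_k^r$-divisible $r$-graph on $v$ vertices, and let $\B$ be a family of $(r-1)$-sets of degree zero in $G$. Suppose that every $(r-2)$-set lies in at most $\gamma v$ members of $\B$, and that every $(r-1)$-set outside $\B$ has degree at least $(1-\gamma)v$. Then $G$ has a $K_k^r$-decomposition.
\end{corollary}

\begin{proof}
Let $\Phi$ consist of the sets of size at most $k$ which contain no member of $\B$ and no non-edge of $G$. A face of size less than $k$ is extended to a larger face by all but $O(\gamma v)$ vertices. Embedding one vertex at a time gives (ii), provided $\omega\le2^{-kp}$ and $\gamma$ is small. Every edge lies in $(1\pm O(\gamma))v^{k-r}/(k-r)!$ faces of size $k$. So equal weights give (i), if we first fix a small $\omega$ and then take $\gamma$ small enough.
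\end{proof}

Both upper bounds follow from the next lemma.

\begin{lemma}\label{lem:main}
For $k>r\ge2$ there is $\eta>0$ such that the following holds for large $n$. Let $q=k-r+1$, let $\F$ be a partial $(n,k,r)$-system, and let $v=n+t\ge n$ be admissible. If
\begin{equation}\label{eq:hyp}
 \Delta_{r-2}(\F)\le\eta t^2\qquad\text{and}\qquad
 \Delta_{r-i}(\F)\le\eta vt^{i-1}\quad\text{for }2\le i\le\min\{r,q\},
\end{equation}
then $\F$ has an embedding of order $v$.
\end{lemma}

For Theorem~\ref{thm:size}, note that $\Delta_j(\F)\le|\F|\le\eta t^2$ for all $j$ once $C$ is large. For Theorem~\ref{thm:degree}(i), note that $\Delta_{r-i}(\F)\le n^{i-2}\Delta_{r-2}(\F)\le\delta n^i$, and that $t\ge C\delta^{1/h}n$ implies $t^a\ge C\delta n^a$ for $1\le a\le h$. This covers $a=2$ and every $a=i-1$ in \eqref{eq:hyp}.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Take $\gamma$ from Corollary~\ref{cor:holes}. Choose $\eps$ small in terms of $k$ and $\gamma$, and then $\eta$ small in terms of $\eps$. Let $W$ be a set of $t$ new points and $V$ the set of all $v$ points. Let $G_0$ be the family of $r$-sets covered by $\F$. No member of $G_0$ meets $W$.

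Call an $(r-1)$-set \emph{bad} if it lies in more than $\gamma v/2$ members of $G_0$, and \emph{heavy} if it lies in more than $\eps t$. Each block covers $O(1)$ sets, so \eqref{eq:hyp} gives:
\begin{enumerate}[(a)]
\item for $2\le i\le\min\{r,q\}$, every $(r-i)$-set lies in $O(\eta t^{i-1})$ bad sets;
\item every $(r-2)$-set lies in at most $O(\eta t/\eps)\le\eps t$ heavy sets.
\end{enumerate}
If there is no bad set, apply Corollary~\ref{cor:holes} to the uncovered $r$-sets. Otherwise $\eta t^2\ge\Delta_{r-2}(\F)\ge\gamma v/(2k)$, and so $t\ge\sqrt v$.

We go through the bad sets in any order. In \emph{step $e$} we add blocks containing the bad set $e$ until all $r$-sets through $e$ are covered. Let $S_e=\{x\notin e:e+x\notin G_0\}$, and let $\mathcal S$ consist of $W$, $V$ and all sets $S_e$. Every member of $\mathcal S$ contains $W$. For an $(r-1)$-set $f$ and $S\in\mathcal S$, let $Z(f,S)$ count the points $y\in S$ for which $f+y$ has been covered in some step $e\ne f$. We stop the process if, at the end of a step, any of the inequalities
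\begin{equation}\label{eq:Z}
 Z(f,S)\le\eps|S|
\end{equation}
fails.

\medskip\noindent\textbf{A single step.}
Suppose that \eqref{eq:Z} holds before step $e$. Let $L$ be the set of points $x$ for which $e+x$ is still uncovered. Then $|L|\ge(1-\eps)|S_e|\ge(1-\eps)t$. Also $q$ divides $|L|$, since it divides $v-r+1$ and every block through $e$ accounts for $q$ points.

Call $T\subseteq L$ \emph{free} if all $r$-subsets of $e\cup T$ are uncovered. Call it \emph{clean} if it is free and $e\cup T$ contains no heavy set other than $e$. Given a partition of $L$ into free $q$-sets $T$, we may add all the blocks $e\cup T$, since any two of them meet only in $e$. We claim that, when $|T|<q$:
\begin{enumerate}[(a)]\setcounter{enumi}{2}
\item if $T$ is free, then $T+y$ is free for all but $O(\eps t)$ points $y\in W$;
\item if $T$ is clean, then $T+y$ is clean for all but $O(\eps|L|)$ points $y\in L$.
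\end{enumerate}
To see this, let $f$ be an $(r-1)$-subset of $e\cup T$. Either $f=e$ or $f$ lies in an uncovered $r$-set, so no step $f$ has taken place. By \eqref{eq:Z}, the blocks added so far cover $f+y$ for at most $\eps t$ points $y\in W$, and for at most $\eps|S_e|$ points $y\in L$. This proves (c), as $G_0$ avoids $W$. In (d), each $f\ne e$ lies in at most $\eps t$ members of $G_0$, and by (b) only $O(\eps t)$ points $y$ create a new heavy set.

Let $U$ be the set of $x\in L$ for which $\{x\}$ is not clean. It is disjoint from $W$, and $|U|\le r\eps t$ by (b). Extend each $x\in U$ in turn to a free $q$-set by adding unused points of $W$ one at a time, each chosen uniformly among those which keep the set free. By (c) there are always at least $t/2$ choices. The number $\ell$ of remaining points of $L$ is a multiple of $q$, and $\ell\ge(1-O(\eps))|L|\ge t/2$. By (d), the clean $q$-sets on these points form a $q$-graph to which Lemma~\ref{lem:match} applies. Complete the partition with a uniformly random perfect matching.

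For a set $A$ of size $i$ with $2\le i\le q$ we then have, conditionally on all earlier steps,
\begin{equation}\label{eq:spread}
 \Pr[A\text{ lies in one part of the partition}]=O(t^{1-i}).
\end{equation}
Indeed, the part of $x\in U$ contains $A$ with probability $O(t^{1-i})$ if $x\in A$, and $O(t^{-i})$ otherwise. The matching contributes $O(\ell^{q-i}\ell^{1-q})$.

\medskip\noindent\textbf{The process is unlikely to stop.}
Fix $f$ and $S$. By (a), there are at most $O(\eta t)\le\eps|S|/2$ points $y$ for which $f+y$ contains a bad set other than $f$. Let $Z'$ be the contribution of all other points of $S$ to the final value of $Z(f,S)$.

For any other point $y$, the set $\rho=f+y$ can be covered in a step $e\ne f$ only if $i=|\rho\setminus e|$ satisfies $2\le i\le\min\{r,q\}$. By (a), for each $i$ there are $O(\eta t^{i-1})$ such bad sets $e$. By \eqref{eq:spread}, each of these steps covers $\rho$ with conditional probability $O(t^{1-i})$. So the conditional expectations of the increments of $Z'$ are bounded by numbers, independent of the history, whose sum is $O(\eta|S|)$.

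Every increment is at most $k$, because $f$ lies in at most one block of a step $e\ne f$. Since $\exp(z)\le1+2z$ for $0\le z\le1$, we get $\mathbb E\exp(Z'/k)\le\exp(O(\eta|S|))$. By Markov's inequality,
\[
 \Pr[Z'>\eps|S|/2]\le\exp(-\eps|S|/(4k))\le\exp(-\eps\sqrt v/(4k)).
\]
There are polynomially many pairs $(f,S)$. Hence with positive probability all steps are carried out and \eqref{eq:Z} holds at the end.

Let $G$ be the $r$-graph of sets left uncovered. It is $K_k^r$-divisible, since $v$ is admissible. Bad sets have degree zero in $G$, and by (a) every $(r-2)$-set lies in at most $\gamma v$ of them. By \eqref{eq:Z} with $S=V$, every other $(r-1)$-set has degree at least $v-r+1-\gamma v/2-\eps v\ge(1-\gamma)v$. Corollary~\ref{cor:holes} supplies the remaining blocks.
\end{proof}

We finish the section with two constructions, which prove Theorem~\ref{thm:degree}(ii) and the optimality of Theorem~\ref{thm:size}. As before, $q=k-r+1$.

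The first is the construction of~\cite{NSW}, placed in the link of an $(r-2)$-set $I$. Let $2n\le m\le n^2$. Outside $I$, take a point $x$ and a set $U\not\ni x$ of size $u\le\sqrt{m/2}$ which carries a Steiner $(u,q+1,2)$-system, where $u=\sqrt{m/2}-O(1)$. Split the other points, apart from fewer than $q$, into $q$-sets. The blocks of $\F$ are the sets $I\cup Q$, for blocks $Q$ of the system on $U$, and the sets $(I+x)\cup T$, for these $q$-sets $T$. So $|\F|\le u^2+n\le m$.

In an embedding, consider the block through $I+x+y$ for $y\in U$. It contains no second point of $U$ and no point of any of the $q$-sets. Hence it contains a new or leftover point, and these points are distinct for distinct $y$. Thus at least $u-q$ new points are needed. Taking $m=\delta n^2$ settles the case $h=2$.

Now let $h\ge3$, so that $i=h+1$ equals $\min\{r,q\}$. Among the $n$ points take disjoint sets $I$ and $Y$ which miss at least one point $w$. Choose them so that $|I|=r-i$, $|Y|=n-O(1)$, and $Y$ carries a Steiner $(|Y|,k-r+i,i)$-system $\mathcal D$. For a family $\EE$ of $h$-subsets of $Y$, let
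\[
 \F=\{I\cup Q: Q\in\mathcal D\text{ contains a member of }\EE\}.
\]
Consider an embedding of $\F$, and let $W'$ be its set of points outside $I\cup Y$. For $e\in\EE$, all $r$-sets $(I\cup e)+y$ with $y\in Y$ are covered by $\F$. So the block through $(I\cup e)+w$ is $I\cup e\cup T_e$, where $w\in T_e\subseteq W'$ and $|T_e|=q\ge i$. These blocks are distinct, so no two of the sets $T_e$ share $i$ points. It follows that
\begin{equation}\label{eq:count}
 |\EE|\le\binom{|W'|-1}{h}.
\end{equation}

It remains to choose $\EE$. Put each $h$-subset of $Y$ into $\EE_0$ independently with probability $p=c'\delta$, where $c'$ is a small constant. Let $\EE$ consist of the members of $\EE_0$ which meet at most $2hpn$ other members in $h-1$ points. By Markov's inequality, $\mathbb E|\EE|\ge\frac p2\binom{|Y|}h$.

Fix an $(i-2)$-set $J\subseteq Y$. At most $2hpn+1$ members of $\EE$ contain $J$, and each lies in at most $n$ blocks of $\mathcal D$. An $h$-set which does not contain $J$ lies in at most one block through $J$, and at most $2^kn^2$ such sets lie in one. By Chernoff's inequality, at most $2^{k+1}pn^2$ of these belong to $\EE_0$, except with probability $\exp(-\Omega(n))$. So there is an outcome in which $|\EE|\ge\frac p4\binom{|Y|}h$ and every $J$ lies in at most
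\[
 n(2hpn+1)+2^{k+1}pn^2\le\delta n^2
\]
blocks of $\F$. Every $(r-2)$-subset of a block contains such a set $J$, so $\Delta_{r-2}(\F)\le\delta n^2$. Now \eqref{eq:count} gives $|W'|=\Omega(\delta^{1/h}n)$, and all but $O(1)$ points of $W'$ are new. This completes the proof of Theorem~\ref{thm:degree}.

\section{Hamilton cycles}\label{sec:ham}

Fix $k\ge3$. For $0\le x\le1/k$ put $\pi(x)=\max\{1-(1-x)^k,(kx)^k\}$. The two terms agree at a unique $\beta\in(0,1/k)$. The first is larger on $(0,\beta)$ and the second on $(\beta,1/k]$, and $\beta>2/(2k+1)$; see~\cite[Section 2.1]{CSW}. We need the following stability theorem of Chi, Sun and Wang~\cite{CSW}, which is trivial for $x=1/k$. For $k=3$ see also {\L}uczak and Mieczkowska~\cite{LM}.

\begin{theorem}\label{thm:csw}
Let $0<x\le1/k$ and $n\to\infty$. Suppose that an $n$-vertex $k$-graph has matching number at most $(x+o(1))n$ and at least $(\pi(x)-o(1))\binom nk$ edges. Then it differs in $o(n^k)$ edges either from the family of all $k$-sets meeting some set of $\lfloor xn\rfloor$ vertices (a \emph{cover}), or from a clique on $\lfloor kxn\rfloor$ vertices.
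\end{theorem}

We also use Erd\H{o}s's theorem~\cite{Erd} that a large uniform hypergraph of positive density contains a complete partite one with parts of any fixed size, and the following standard fact.

\begin{lemma}\label{lem:shadow}
Let $r\ge2$. If an $r$-graph has no path with $\ell$ edges, and at most $\sigma$ sets of size $r-1$ have positive degree, then it has at most $\ell\sigma$ edges.
\end{lemma}

\begin{proof}
Repeatedly delete the edges through an $(r-1)$-set of positive degree at most $\ell$. If any edge survived, it would extend greedily to a path with $\ell$ edges.
\end{proof}

A path with $k$ edges in the link of a vertex $y$ gives a path with $k$ edges and middle vertex $y$ in the $k$-graph itself.

To prove the upper bounds, consider a sequence of $n$-vertex $k$-graphs $H$ with $n\to\infty$, $\lambda(H)\le m$ and $e(H)=g_k(n,m)$. It is enough to verify the bounds along a subsequence of any such sequence, so assume that $m/(kn)\to x$. The constructions at the end of this section give $e(H)\ge(\pi(x)-o(1))\binom nk$. The first step is the regularity argument of Wang and Yang~\cite{WY}.

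\begin{lemma}\label{lem:stab}
If $x>0$, then $H$ satisfies the conclusion of Theorem~\ref{thm:csw}.
\end{lemma}

\begin{proof}
Let $\xi\to0$ sufficiently slowly. The weak regularity lemma~\cite{Chu} splits all but $o(n)$ vertices into $N\ge1/\xi$ equal clusters, with all but $\xi\binom Nk$ of the $k$-tuples of clusters $\xi$-regular. Let $R$ be the $k$-graph of regular tuples of density at least $2\xi$. All but $o(n^k)$ edges of $H$ lie in the blow-up of $R$, so $e(R)\ge(\pi(x)-o(1))\binom Nk$.

In a tuple of $R$, Erd\H{o}s's theorem lets us remove complete $k$-partite $k$-graphs with parts of size $\lceil1/\xi\rceil$ until at most a $\xi$-fraction of each cluster remains. Each of these has a spanning path. Thus a matching of size $\nu$ in $R$ gives $m\ge\lambda(H)\ge(1-o(1))k\nu n/N$, and Theorem~\ref{thm:csw} applies to $R$. So all but $o(n^k)$ edges of $H$ lie in a cover or clique of the stated size. The lower bound on $e(H)$ finishes the proof.
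\end{proof}

By the same lower bound, the cover can occur only if $x\le\beta$, and the clique only if $x\ge\beta$.

\begin{lemma}\label{lem:cover}
If $x=0$, or if $H$ differs in $o(n^k)$ edges from a cover as above, then
$e(H)\le\binom nk-\binom{n-s}k+g_k(n-s,j)$, where $m=ks+j$ and $0\le j<k$.
\end{lemma}

\begin{proof}
There is a set $S_0$ of $s-s'$ vertices, where $0\le s'=o(n)$, each of which lies in only $o(n^{k-1})$ non-edges. (If $x=0$, take $S_0=\varnothing$.) We claim that $\lambda(H-S_0)\le ks'+j$.

Otherwise take a linear forest in $H-S_0$ with $ks'+j+1=o(n)$ edges. Split $S_0$ into $\lceil|S_0|/\Lambda\rceil$ groups of size at most $\Lambda$, a large constant. For each group $y_1,\dots,y_\ell$ in turn, form a sequence $D_0y_1D_1\cdots y_\ell D_\ell$, where the $D_i$ are disjoint random $(k-1)$-tuples of unused vertices outside $S_0$. At least $n-ks-ks/\Lambda-o(n)$ such vertices are available, which is a positive fraction of $n$ because $x\le\beta<1/k$. So the sequence is a path with probability $1-o(1)$, and we fix such an outcome. These paths add $k|S_0|$ edges, giving $\lambda(H)>m$. The claim follows.

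Fix a small $\eps>0$, and let $S_1$ be the set of vertices of degree at least $\eps n^{k-1}$ in $H-S_0$. By Lemma~\ref{lem:shadow} applied to its link, each of them is the middle vertex of a $k$-edge path in $H-S_0$ avoiding any $o(n)$ other vertices. Choosing such paths greedily shows first that $|S_1|=s'-i$ for some $i\ge0$, and then that $H'=H-S_0-S_1$ has $\lambda(H')\le ki+j$.

If $i=0$ we are done. If $i\ge1$, a maximal matching of $H'$ has fewer than $2ki$ edges, so
\[
 e(H')\le2k^2i\cdot\eps n^{k-1}<i\binom{n-s}{k-1}\le\binom{n-s+i}k-\binom{n-s}k.
\]
At most $\binom nk-\binom{n-s+i}k$ edges meet $S_0\cup S_1$, and the lemma follows.
\end{proof}

From now on suppose that $H$ differs in $o(n^k)$ edges from a clique on a set $A_0$ of $m+o(n)$ vertices, so that $x\ge\beta$. Fix a small $\eps=\eps(k)>0$. Repeatedly delete the edges through a $(k-1)$-set of positive degree less than $\eps n$. Let $K$ be the $k$-graph that remains, and $\partial K$ the family of $(k-1)$-sets of positive degree in $K$. Let $A$ be the union of the edges of $K$, let $B=V(H)\setminus A$, and put $a=|A|$, $b=|B|$.

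For a set $X$ of at least $n/2$ vertices, let $\tau(X)$ be the number of its $(k-1)$-subsets outside $\partial K$. At least $\tau(X)(|X|-k+1)/k$ of its $k$-subsets are not in $K$, and at most $\eps n\tau(X)$ edges inside $X$ were deleted. Hence
\begin{equation}\label{eq:miss}
 X\text{ contains at least }\tau(X)|X|/(2k)\text{ non-edges of }H.
\end{equation}
Taking $X=A_0$ gives $\tau(A_0)=o(n^{k-1})$, so $K$ contains all but $o(n^k)$ of the $k$-subsets of $A_0$. Every vertex of $A$ lies in at least $(\eps n)^{k-1}/(k-1)!$ edges of $K$, as one sees by replacing the other vertices of an edge one at a time. Therefore $|A\triangle A_0|=o(n)$. Since $x>2/(2k+1)$, we have
\begin{equation}\label{eq:b}
 b\le a/(2k).
\end{equation}

The \emph{ends} of a path are the sets of its first and last $k-1$ vertices. The next lemma is a simple case of the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}.

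\begin{lemma}\label{lem:absorb}
Let $\mathcal P$ be a possibly empty linear forest in $H$ with $o(n)$ vertices. Suppose that all ends of its paths, with at most one exception, lie in $\partial K$. Let $Z$ be a set of $o(n)$ other vertices. Then $H$ has a path with vertex set $(A\setminus Z)\cup V(\mathcal P)$.
\end{lemma}

\begin{proof}
Choose $\theta\to0$, $\theta>0$, such that at most $\theta^{k+1}n^k$ of the $k$-subsets of $A$ are not in $K$. Call a set $f\subseteq A$ of size $i\le k$ \emph{poor} if it lies in more than $\theta^{k+1-i}n^{k-i}$ of these missing sets. The empty set is not poor, and a $k$-set is poor exactly when it is not in $K$. If $f$ is not poor and $|f|<k$, then $f+y$ is poor for at most $k\theta n$ vertices $y$. Call a subset of $A$ \emph{good} if it has no poor subset. Good sets span cliques, and
\begin{equation}\label{eq:good}
 \text{if $D$ is good and $|D|\le4k$, then $D+y$ is good for all but $o(n)$ vertices $y\in A$.}
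\end{equation}

All choices below avoid $Z$ and the vertices already used. There are $o(n)$ poor vertices, each in $\Omega(n^{k-1})$ edges of $K$. Add disjoint edges of $K$ to $\mathcal P$ so that it is non-empty and covers all poor vertices outside $Z$.

An end in $\partial K$ can be continued by $k-1$ further vertices in at least $(\eps n/2)^{k-1}$ ways. By \eqref{eq:good}, only $o(n^{k-1})$ of these finish in a set which is not good. So we may extend the paths until all ends, apart from the exceptional one, are good. Given good ends $f$ and $f'$, use \eqref{eq:good} to find a $(k-1)$-set $D$ with $f\cup D$ and $f'\cup D$ both good. Placing $D$ between them joins the two paths. In this way we obtain a single path $P$ with $o(n)$ vertices, whose last end $f$ is good.

Let $A'=A\setminus(Z\cup V(P))$; all its vertices are good. Order $A'$ at random and cut it into \emph{pieces} of size $2k-2$, leaving fewer than $2k-2$ vertices. Let $D$ be $f$, or a single vertex of $A'$, or a good piece, and condition on the vertices of $D$ and their positions. By \eqref{eq:good}, the expected number of pieces $Q$ for which $D\cup Q$ is not good is $o(n)$. A transposition changes this number by at most $2$. The bounded differences inequality for random permutations~\cite{McD} and a union bound give an ordering in which the number is $o(n)$ for all these $D$ at once. In particular, all but $o(n)$ pieces are good.

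Form a graph on $f$ and the good pieces, joining two of them if their union is good. By Dirac's theorem it has a Hamilton path starting at $f$. Append the pieces to $P$ in this order. Finally, insert each of the $o(n)$ remaining vertices $y\in A'$ into the middle of a different piece $Q$ for which $Q+y$ is good.
\end{proof}

Lemma~\ref{lem:absorb} gives $\lambda(H)\ge a-k+1$. Hence
\[
 d=m+k-1-a\qquad\text{satisfies}\qquad0\le d=o(n).
\]
Put $b_0=n-m-k+1\ge1$, so that $b=b_0+d$.

\begin{lemma}\label{lem:clique}
We have $e(H)\le\binom{m+k-1}k+O((b_0-1)n^{k-2})$. If $k=3$, then
$e(H)\le\binom{m+2}3+(m+2)\lfloor b_0/2\rfloor$.
\end{lemma}

\begin{proof}
Let $E_1$ be the set of edges $f+y$ with $f\in\partial K$ and $y\in B$. Let $E_2$ be the set of edges with at least two vertices in $B$, and let $E=E_1\cup E_2$. At most $b\tau(A)$ other edges meet $B$. By \eqref{eq:miss} and \eqref{eq:b}, at least as many edges are missing inside $A$. Writing $M=\binom a{k-1}$, we obtain
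\begin{equation}\label{eq:E}
 e(H)\le\binom ak+|E|\le\binom{m+k-1}k-dM+|E|.
\end{equation}

We use three kinds of \emph{gadgets}, each with at most $10k^2$ vertices and a positive \emph{gain}:
\begin{itemize}
\item a path $Q$ in $E_1$ with both ends in $\partial K$, of gain $|V(Q)\cap B|$;
\item a path $Q$ in $E_2$ with at least $k$ vertices in $B$, of gain $|V(Q)\cap B|-k+1$;
\item a single edge of $E_1$, called a \emph{tail}, of gain $1$.
\end{itemize}
We claim that
\begin{equation}\label{eq:gain}
 \text{disjoint gadgets, at most one of which is a tail, have total gain at most $d$.}
\end{equation}
It suffices to consider families of at most $d+1=o(n)$ gadgets. Order the tail, if there is one, with its vertex of $B$ first. Apply Lemma~\ref{lem:absorb}, taking $Z$ to be the vertex set of the gadgets in $E_2$, and $\mathcal P$ to be the other gadgets. The resulting path and the gadgets in $E_2$ form a linear forest. Its number of edges is $a-k+1=m-d$ plus the total gain, which proves \eqref{eq:gain}.

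A vertex $y\in B$ lies in at most $\eps n^{k-1}$ edges of $E_1$. Otherwise its link in $E_1$ has a non-empty subgraph in which every $(k-2)$-set has degree zero or at least $\eps n$. Adding the corresponding edges to $K$ gives a subgraph of $H$ in which every $(k-1)$-set has degree zero or at least $\eps n$. No edge of such a subgraph is ever deleted, which contradicts $y\notin A$. Consequently, by \eqref{eq:b}, the degree in $E$ of any vertex is at most
\begin{equation}\label{eq:deg}
 \binom n{k-1}-M+\eps n^{k-1}\le
 \begin{cases}0.7M&\text{for all }k,\\0.37M&\text{for }k=3.\end{cases}
\end{equation}
Here we used $(1+\frac1{2k})^{k-1}<1.65$ and $(7/6)^2<1.362$.

\medskip\noindent\textbf{Large vertices.}
Call a vertex \emph{large} if its degree in $E$ exceeds $2\eps n^{k-1}$. It has \emph{type 1} if it lies in more than $\eps n^{k-1}$ edges of $E_1$, in which case it belongs to $A$. Otherwise it has \emph{type 2}, and lies in more than $\eps n^{k-1}$ edges of $E_2$. In both cases the corresponding link consists of sets meeting $B$, so large vertices exist only if $b\ge\eps n$.

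Let $\Lambda=10k$. By convexity there is $C_1=C_1(k)$ such that among any $C_1$ large vertices we find $\Lambda$ of the same type $i$ whose links in $E_i$ have $\Omega(n^{k-1})$ common edges. By Erd\H{o}s's theorem, these vertices form one part of a complete $k$-partite subgraph of $E_i$ with parts of size $\Lambda$. We may require the other parts to avoid any $o(n)$ vertices, and each of them to lie inside $A$ or inside $B$.

If $i=2$, a spanning path of this subgraph is a gadget of gain at least $2\Lambda-k+1$. If $i=1$, exactly one part lies in $B$. Run through the parts cyclically with that part last, and omit the final vertex. This is a gadget of gain $\Lambda-1$. So the gain is always at least $0.9\Lambda$.

Suppose there were a set of $\lfloor1.2d\rfloor+C_1+1$ large vertices. We could greedily form disjoint gadgets, each using exactly $\Lambda$ vertices of the set, until more than $1.2d$ of them were used. This contradicts \eqref{eq:gain}. Thus there are at most $1.2d+C_1$ large vertices.

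\medskip\noindent\textbf{General $k$.}
By \eqref{eq:deg}, at most $0.84dM+O(bn^{k-2})$ edges of $E$ contain a large vertex. Among the other edges take a maximal family of disjoint gadgets of two forms: paths in $E_1$ with $k$ edges and middle vertex in $B$, and paths in $E_2$ with $k^2$ vertices. It has at most $d$ members, so it meets at most $2k^2d\eps n^{k-1}\le0.01dM$ edges of $E$.

Apply Lemma~\ref{lem:shadow} to what remains of $E_2$, and to the link of each $y\in B$ in what remains of $E_1$. It shows that $O(bn^{k-2})$ edges remain. Since $b=b_0+d$, \eqref{eq:E} gives
\[
 e(H)\le\binom{m+k-1}k-0.1dM+O(b_0n^{k-2}).
\]
This is the required bound unless $b_0=1$ and $d=0$. In that case $E_2$ is empty because $b=1$, and $E_1$ is empty by \eqref{eq:gain}.

\medskip\noindent\textbf{The case $k=3$.}
Call a gadget \emph{short} if it is a three-edge path in $E_1$ with middle vertex in $B$, or a path in $E_2$ with at most two edges. Suppose that $E'\subseteq E$ contains no short gadget. Then no edge of $E'$ lies inside $B$, and the link in $E'\cap E_2$ of each vertex of $A$ is a matching. So $|E'\cap E_2|\le a\lfloor b/2\rfloor$. The link in $E'\cap E_1$ of each vertex of $B$ has no three-edge path, so its components are stars and triangles. So $|E'\cap E_1|\le ab\le0.34M$.

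If $d=0$ there are no gadgets at all, and $|E|\le a\lfloor b/2\rfloor$. Let $d\ge1$, and discard the $O(d^2n)=o(dM)$ edges with at least two large vertices. Among the rest take a maximal family of disjoint short gadgets, say $p\le d$ of them. Each is covered by two of its edges, so it has at most two large vertices. By \eqref{eq:deg} it meets at most $0.75M$ edges of $E$. Let $E'$ be the set of remaining edges disjoint from these gadgets. If $E'\cap E_1$ is non-empty, it provides a tail, and then $p\le d-1$. In all cases, therefore,
\[
 |E|\le a\lfloor b/2\rfloor+0.76dM\le(m+2)\lfloor b_0/2\rfloor+dM,
\]
and \eqref{eq:E} completes the proof.
\end{proof}

If $m\le2kn/(2k+1)$, then $x<\beta$ and the clique does not occur. So Lemmas~\ref{lem:stab}, \ref{lem:cover} and~\ref{lem:clique} prove the upper bounds in Theorem~\ref{thm:forest}. For Theorem~\ref{thm:three}, take $k=3$ and $m=n-2t-1$, so that $b_0=2t-1$. It only remains to compute two values.

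\begin{lemma}\label{lem:small}
For large $n$ we have $g_3(n,1)=\lfloor(n-1)/2\rfloor$ and $g_3(n,2)=n+1$.
\end{lemma}

\begin{proof}
We have $\lambda(H)\le1$ exactly when any two edges share precisely one vertex. In that case a vertex of degree at least $4$ lies in every edge and its link is a matching, while if there is no such vertex then $e(H)\le7$. This gives the first value.

For the second, take vertices $u,v,a_1,a_2,a_3,b_1,b_2,b_3$. Take the nine edges of the forms $ua_ia_j$, $ub_ib_j$ and $va_ib_i$, and the edge $uvz$ for each of the other $n-8$ vertices $z$. No link has a three-edge path, so neither does the $3$-graph. Every edge contains $u$ or $v$, so there are no three disjoint edges. A two-edge path either contains both $u$ and $v$, or consists of $u$ and all the $a_i$, or of $u$ and all the $b_i$. In each case it meets every edge. So $\lambda\le2$, and there are $n+1$ edges.

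Conversely, suppose that $\lambda(H)\le2$ and $e(H)\ge n+2$. The components of every link are stars and triangles, so a link has at most as many edges as vertices. Call a two-edge path in a graph a \emph{cherry}.

Assume first that every pair lies in at most $4$ edges. There are no three disjoint edges, so some vertex $u$ has degree at least $n/6$. Its link $L$ has a large matching, and hence $\lambda(H-u)\le1$. Let $c$ be the number of components of $L$ containing a cherry. Components have at most five vertices, so $e(L)\le(n-1)/2+3c/2$. Now $H-u$ has an edge, and each of its edges meets every cherry of $L$. Thus $c\le3$ and $e(H-u)\ge n/3$. By the first part, the edges of $H-u$ pairwise intersect in a single vertex $v$. This vertex lies in every cherry of $L$, so $c\le1$. Then $e(H)\le(n+2)/2+(n-2)/2=n$, a contradiction.

So some pair $uv$ forms an edge with each vertex of a set $Z$, and with no other, where $|Z|\ge5$. Every edge contains $u$ or $v$, since otherwise it is disjoint from a path $zuvz'$. An edge containing only one of them avoids $Z$, since otherwise that vertex has a three-edge path in its link. Let $R=V(H)\setminus(Z\cup\{u,v\})$, and let $L,L'$ be the links of $u,v$ on $R$. Then
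\[
 e(L)+e(L')\ge|R|+4,
\]
and every edge of either graph meets every cherry of the other.

Both graphs have at least four edges, and they are not both matchings. If one contains a cherry, the other has a vertex cover of size three, and so contains a cherry too. Thus both have such a cover. Suppose that one has a vertex $w$ of degree at least $4$. Then the other is a star centred at $w$, and hence so is the first. The stars have no common leaf, as the link of $w$ has no three-edge path. This gives $e(L)+e(L')<|R|$, a contradiction.

So all degrees are at most $3$. Each graph therefore has at least two non-trivial components, of which at most one is a triangle. Each has at most $|R|-1$ edges, and so each has at least five. Suppose that $L$ has a three-edge star with centre $w$. Every edge of $L'$ contains $w$ or joins two leaves. Two edges of the latter kind would form a cherry missing another component of $L$, so $e(L')\le4$, a contradiction. The same holds with $L$ and $L'$ exchanged.

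In each graph at most two components contain a cherry, because an edge of the other graph meets all of them. So each graph consists of a triangle and a cherry, or of two cherries and an edge. Both have five edges, so $|R|\le6$ and both are of the first form. But every edge of $L'$ joins the two components of $L$, so $L'$ is bipartite, a contradiction.
\end{proof}

We end with the constructions that give the lower bounds in Theorems~\ref{thm:three} and~\ref{thm:forest}. For the first, take all $k$-sets meeting an $s$-set $S$, and place on the other vertices a $k$-graph with $g_k(n-s,j)$ edges and $\lambda\le j$. In a linear forest at most $ks$ edges meet $S$, and at most $j$ do not.

For the second, split the vertices into sets $A$ and $B$ of sizes $m+k-1$ and $b_0$. We assume that $kb_0\le2m$, which holds whenever this construction is needed. Take all $k$-subsets of $A$. Fix $\lfloor b_0/2\rfloor$ disjoint pairs in $B$, and add every union of one pair and $k-2$ vertices of $A$. This gives
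\[
 \binom{m+k-1}k+\lfloor b_0/2\rfloor\binom{m+k-1}{k-2}
\]
edges. Consecutive edges of a path share $k-1$ vertices, so either a path lies inside $A$ or all its edges contain the same pair. If it has $p$ vertices in $A$, it has $p-k+1$ edges in the first case, and $p-k+3\le p$ in the second. So a linear forest with a path inside $A$ has at most $|A|-k+1=m$ edges. Any other linear forest has at most $k$ edges through each pair, and hence at most $kb_0/2\le m$ edges.

\section{Concluding remarks}\label{sec:conc}

Theorems~\ref{thm:size} and~\ref{thm:degree} determine the number of new points only up to a constant factor. For $h\ge3$ the obstruction is a counting argument, and it would be interesting to know whether a refinement of \eqref{eq:count} gives the right constant. We also expect analogous results for partial Latin hypercubes and orthogonal arrays.

For $k\ge4$, Theorem~\ref{thm:forest} falls short of an explicit formula in two places. We have not computed $g_k(n,j)$ for general $0<j<k$, and we know the term added to the clique only up to a constant factor. The latter leads to a Tur\'an-type question. How many edges can a $k$-graph on $A\cup B$ have, if every edge has at least two vertices in $B$ and no path has $k$ vertices in $B$?

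Finally, we have not treated loose Hamilton cycles, the other case raised in~\cite{NSW}. Our approach would need a version of Theorem~\ref{thm:csw} for tilings by unbalanced $k$-partite $k$-graphs.

\end{document}
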